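# The price of adaptation in Gaussian inverse regression with partially unknown operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of $f$ from $g=Af$ when the eigenfunctions of the compact operator $A$ are known, while $g$ and the singular values are observed in Gaussian white noise of levels $\varepsilon$ and $\sigma$. For an arbitrary family of ellipsoids and an arbitrary decay of the singular values, we determine the smallest factor by which a single estimator must exceed the minimax risks of the family. The result holds up to constants, for all noise levels. A blockwise Stein estimator attains this factor without knowing the decay, and a necessary and sufficient condition for adaptation follows. For Sobolev ellipsoids and mildly ill-posed problems we also find the exact asymptotic minimax risk, in a range that includes dominant operator noise, and attain it adaptively.

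*AMS subject classifications:* 62G05, 62G08, 62C20.

*Keywords:* Gaussian sequence model, noisy operator, adaptive estimation, blockwise Stein rule, constrained risk inequality, Pinsker constant.

## 1 Introduction

Consider the equation $g=Af$ for a compact injective linear operator $A$ between separable Hilbert spaces. For known $A$, the recovery of $f$ from a noisy version of $g$ is surveyed by Cavalier (2008). Often $A$ must itself be calibrated from data. Neumann (1997) analysed this situation in deconvolution, and Cavalier and Hengartner (2005) in a sequence model. Johannes and Schwarz (2013), cited as JS below, derived minimax and adaptive bounds in terms of both noise levels. We determine how well one can adapt in their model.

The eigenfunctions are known, so we identify $f$ with its coefficient sequence $(f_j)$ and $A$ with its singular values $a=(a_j)$, $a_j>0$. The data are
$$
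Y_j=a_jf_j+\sqrt\varepsilon\,\xi_j,\qquad X_j=a_j+\sqrt\sigma\,\eta_j\qquad(j\ge1),\tag{1.1}
$$
with independent standard normal errors and known $\varepsilon,\sigma\in(0,1)$. The loss is $\|\tilde f-f\|_\omega^2=\sum_j\omega_j(\tilde f_j-f_j)^2$ for given positive weights $\omega_j$. We write $\mathcal R(\tilde f;\mathcal F,\mathcal A)$ for the maximal risk over $f\in\mathcal F$ and $a\in\mathcal A$, and $\mathcal R^*(\mathcal F,\mathcal A)$ for its infimum over all estimators. The *price of adaptation* to a family $\mathfrak F$ of classes is
$$
\mathcal K^*(\mathfrak F,\mathcal A):=\inf_{\tilde f}\ \sup_{\mathcal F\in\mathfrak F}\ \frac{\mathcal R(\tilde f;\mathcal F,\mathcal A)}{\mathcal R^*(\mathcal F,\mathcal A)} .\tag{1.2}
$$
Minimax adaptation is possible precisely when this quantity is bounded in $\varepsilon$ and $\sigma$.

Section 2 contains the lower bounds. Besides the minimax rate, they quantify the loss that a small risk at $f=0$ forces on every ellipsoid. For the mildly ill-posed case we also give a bound with exact constant.

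Section 3 shows that these bounds are attained. We shrink the ratios $Y_j/X_j$ in random blocks, formed first according to their observed variances and then according to their indices. The thresholds depend on one reference level, which is calibrated by an isotonic fit to $X$. The main result, Theorem 3.6 with Corollary 3.7, gives the order of (1.2) for every family of ellipsoids and every operator class, together with an estimator that attains it without knowing the operator class. Theorem 3.9 gives exact constants. The longer proofs are in the appendix.

The closest result is Theorem 3.6 of JS. It needs an additional condition on the operator class, restricts the admissible dimensions, and contains an inflated variance term whose necessity is not examined. Johannes and Loizeau (2021) dispense with the random restriction of the dimension in circular deconvolution, and Brenner Miguel et al. (2023) obtain related bounds in multiplicative deconvolution. We therefore do not regard its removal as new. The penalty of Johannes and Loizeau is, however, at least of the order of that in JS. The exact oracle inequalities of Cavalier and Hengartner (2005) concern mildly ill-posed problems with $\sigma\le\varepsilon$. Hoffmann and Reiss (2008) and Delattre et al. (2012) treat more general operators of polynomial ill-posedness at the level of rates.

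For a known operator, Tsybakov (2000) showed that adaptation can cost a logarithmic factor. Golubev (2004, 2010) and Cavalier and Golubev (2006) developed penalties with a logarithm of a variance ratio, like the one below. Marteau (2009) carried the risk hull method over to noisy operators. We also borrow the penalised blockwise Stein rule from Cavalier and Tsybakov (2002) and Cai (1999), and a change of measure from Brown and Low (1996). Arguing conditionally on $X$ appears in Rochet (2013). To our knowledge, the new results are the two-sided determination of (1.2), including its dependence on $\sigma$, its attainment without knowledge of the operator class, and the exact risk for large operator noise.

## 2 Minimax

We use the classes of JS,
$$
\mathcal F=\mathcal F_\gamma^r:=\Big\{f:\sum_j\gamma_jf_j^2\le r\Big\},\qquad
\mathcal A=\mathcal A_\lambda^d:=\big\{a:\ 1/d\le a_j^2/\lambda_j\le d\ \text{ for all } j\big\}.
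$$
The following assumption is in force throughout.

**Assumption 2.1.** *The sequences $\omega,\gamma,\lambda$ are positive with $\omega_1=\gamma_1=\lambda_1=1$. The sequences $\omega/\gamma$ and $\lambda$ are non-increasing, $\lambda_j\to0$, $r>0$ and $d>1$.*

The letter $C$ denotes numerical constants. Constants such as $C_d$, $c_d$, $C_\delta$ are positive and depend only on their index. We put $\log_+x=\log\max(x,1)$.

**Illustration 2.2.** In the mildly ill-posed case **[m]** we take $\omega_j=j^{2s}$, $\gamma_j=j^{2p}$ and $\lambda_j=j^{-2b}$, with $p>s\ge0$ and $b>0$. We then write $q=p-s$ and $m=2b+2s+1$. In the severely ill-posed case **[s]** we take $\omega_j=1$ and $\lambda_j=\exp(1-j^{2b})$ with $b>0$, and leave $\gamma$ arbitrary.

Let $\beta_k=r\omega_k/\gamma_k$, $u_k=\varepsilon\omega_k/\lambda_k$ and $U_k=\sum_{j\le k}u_j$. Define
$$
\psi:=\sup_k\min(\beta_k,U_k),\qquad \kappa:=\sup_k\beta_k\min(1,\sigma/\lambda_k),\qquad \rho=\rho(\mathcal F,\lambda):=\max(\psi,\kappa),
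$$
and, for $\tau>0$,
$$
\pi(\tau)=\pi(\tau;\mathcal F,\lambda):=\sup_k\min\big\{\beta_k,\ u_k\log_+(u_k/\tau)\big\}.
$$

**Theorem 2.3.** *For all $\varepsilon,\sigma\in(0,1)$ the following hold.*

*(i) $\mathcal R^*(\mathcal F,\mathcal A)\ge c_d\,\rho$.*

*(ii) If an estimator $\tilde f$ has risk at most $\tau$ at $f=0$, $a=\sqrt\lambda$, then $\mathcal R(\tilde f;\mathcal F,\mathcal A)\ge c_d\{\rho+\pi(\tau)\}$.*

Part (i) is essentially Theorem 2.3 of JS. Writing $\psi$ as a supremum makes their side condition unnecessary. Part (ii) identifies the additional term that adaptation forces.

In case [m], $\rho$ has the order $\max(\varepsilon^{2q/(m+2q)},\sigma^{\min(q/b,1)})$. To describe the constant, put
$$
I:=\int_0^1x^{m-1}(1-x^q)^2dx=\frac{2q^2}{m(m+q)(m+2q)},\qquad
M:=\min_{z\ge d\sigma}\big\{rz+Id\varepsilon\,z^{-m/(2q)}\big\}.\tag{2.1}
$$
The minimum is attained at $z=\max(z_*,d\sigma)$, where $z_*=\{mId\varepsilon/(2qr)\}^{2q/(m+2q)}$.

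**Theorem 2.4.** *In case [m], $\mathcal R^*(\mathcal F,\mathcal A)\ge(1+o(1))M$ as $(\varepsilon,\sigma)\to0$.*

## 3 Adaptation

The basic tool is a risk bound for one block. It is a heteroscedastic variant of the inequalities in Cai (1999) and Cavalier and Tsybakov (2002). We write $|\cdot|$ for the $\ell^2$ norm.

**Lemma 3.1.** *Let $n,L\in\mathbb N$, $w>0$ and $D=n^2Lw$. Let $Z$ have at most $n^3L$ independent coordinates $Z_j\sim N(\mu_j,v_j)$ with $0<v_j\le w$. Put $V=\sum_jv_j$ and $\hat\mu=(1-(V+12D)/|Z|^2)_+Z$. Then, for every $h\in[0,1]$,*
$$
\mathbb E|\hat\mu-\mu|^2\le(1-h)^2|\mu|^2+h^2V+16D,\tag{3.1}
$$
$$
\mathbb E|\hat\mu-\mu|^2\le|\mu|^2+4w\mathbf 1\{|\mu|^2>D\}+8we^{-2nL}.\tag{3.2}
$$

*Proof.* Let $S=|Z|^2$ and $T=V+12D$. We have $\hat\mu=Z-G(Z)$ with the Lipschitz map $G(z)=z\min(1,T/|z|^2)$. By the identity of Stein (1981), the risk is the expectation of $\Upsilon=V+|G(Z)|^2-2\sum_jv_j\partial_jG_j(Z)$. On $\{S\le T\}$ we have $\Upsilon=S-V$. On $\{S>T\}$,
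$$
\Upsilon=V+\frac{T(T-2V)}S+\frac{4T}{S^2}\sum_jv_jZ_j^2\le V+\frac{T(T-2V)}S+4w .
$$

Note that $T(T-2V)=(12D)^2-V^2$, and that $V-V^2/S=\min_h\{(1-h)^2(S-V)+h^2V\}$. Hence $\Upsilon\le(1-h)^2(S-V)+h^2V+16D$ on $\{S>T\}$. This also holds on $\{S\le T\}$, where $S-V\le12D$. Since $\mathbb E(S-V)=|\mu|^2$, we obtain (3.1).

Next, on $\{S>T\}$,
$$
V+T(T-2V)/S-(S-V)=-(S-T)(S+T-2V)/S\le0 .
$$
So the risk is at most $|\mu|^2+4w\mathbb P(S>T)$. Suppose that $|\mu|^2\le D$. Then $2\langle\mu,Z-\mu\rangle$ is centred Gaussian with variance at most $4wD$, and exceeds $4D$ with probability at most $e^{-2n^2L}$. Lemma 1 of Laurent and Massart (2000) states that
$$
\mathbb P\big(|Z-\mu|^2-V\ge2|v|\sqrt x+2x\max_jv_j\big)\le e^{-x}.
$$
For $x=2nL$ the deviation level is below $7D$. Thus $\mathbb P(S>T)\le2e^{-2nL}$, which proves (3.2). ∎

**Definition 3.2.** Let the *reference level* $\hat\tau>0$ be a measurable function of $X$. For indices with $X_j^2\ge\sigma$ put
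$$
Z_j=\sqrt{\omega_j}\,Y_j/X_j,\qquad \hat v_j=\varepsilon\omega_j/X_j^2 .
$$
For the other indices put $\hat v_j=\hat\theta_j=0$.

(i) For $\ell\in\mathbb Z$ let $w_\ell=2^\ell\hat\tau$, $L_\ell=\max(\ell,1)$ and $\mathcal I_\ell=\{j:w_\ell/2<\hat v_j\le w_\ell\}$.

(ii) List $\mathcal I_\ell$ in increasing order and cut it into consecutive blocks $B_{\ell,1},B_{\ell,2},\dots$ of sizes $n^3L_\ell$, $n=1,2,\dots$. If $\mathcal I_\ell$ is finite, the last block may be shorter.

(iii) On $B=B_{\ell,n}$ set
$$
\hat\theta_B=\Big(1-\frac{\sum_{j\in B}\hat v_j+12n^2L_\ell w_\ell}{|Z_B|^2}\Big)_+Z_B .
$$

The estimator is $\hat f_j=\hat\theta_j/\sqrt{\omega_j}$.

An accidentally small $|X_j|$ would inflate any penalty built on the largest observed variance. Here it only moves the index $j$ to a higher level $\ell$, where it can be discarded at a cost charged to the operator noise.

For the analysis write
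$$
\theta_j=\sqrt{\omega_j}f_j,\qquad v_j=\frac{\varepsilon\omega_j}{a_j^2},\qquad R_j=\frac{a_j}{X_j}\mathbf 1\{X_j^2\ge\sigma\},\qquad\tilde\theta_j=R_j\theta_j .
$$
Then $\hat v_j=R_j^2v_j$. Given $X$, the blocks are fixed and the $Z_j$ are independent $N(\tilde\theta_j,\hat v_j)$.

**Proposition 3.3.** *Let $\delta\in(0,1]$, $t\ge0$ and $k\ge0$. Let $(h_j)$ be non-increasing in $[0,1]$ with $h_j=0$ for $j>k$. Then*
$$
\begin{aligned}
\mathbb E\big[|\hat\theta-\tilde\theta|^2\,\big|\,X\big]\le{}&(1+\delta)\sum_j\big(1-h_j\mathbf 1\{\hat v_j\le t\}\big)^2\tilde\theta_j^2+\sum_{j\le k}(h_j^2+\delta)\hat v_j\\
&+C_\delta\{\hat\tau+t\log_+(t/\hat\tau)\}.
\end{aligned}
$$

Integrating over $X$ gives an oracle inequality with no assumption on the operator. Let $v_k^+=\max_{j\le k}v_j$ and $v_0^+=0$.

**Proposition 3.4.** *For all $f$ with $\|f\|_\omega<\infty$, all positive sequences $a$ and all $k\ge0$,*
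$$
\mathbb E\|\hat f-f\|_\omega^2\le C\Big\{\sum_{j>k}\theta_j^2+\sum_{j\le k}v_j+\mathbb E\Big[\hat\tau+v_k^+\log_+\frac{v_k^+}{\hat\tau}\Big]+\sum_j\theta_j^2\min\Big(1,\frac\sigma{a_j^2}\Big)\Big\}.
$$

It remains to choose $\hat\tau$. Let $\mathfrak F$ be any non-empty family of ellipsoids $\mathcal F_\gamma^r$ whose radii are bounded away from zero. The appropriate level is the smallest minimax rate in the family,
$$
\tau_{\mathfrak F}(\lambda):=\inf_{\mathcal F\in\mathfrak F}\rho(\mathcal F,\lambda)>0 .
$$
This formula makes sense for every positive non-increasing sequence $\lambda$. We replace the unknown $\lambda$ by the min–max formula of isotonic regression,
$$
\hat a_k:=\min_{i\le k}\ \sup_{l\ge k}\ \frac{X_i+\dots+X_l}{l-i+1},\qquad \hat\lambda_k:=\max(\hat a_k,\sqrt\sigma)^2 .
$$
The singular values themselves need not be monotone.

**Proposition 3.5.** *For every $a\in\mathcal A_\lambda^d$ there is a random variable $W\ge1$ with $\mathbb EW\le C_d$ and*
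$$
\tau_{\mathfrak F}(\lambda)/W\le\tau_{\mathfrak F}(\hat\lambda)\le W\tau_{\mathfrak F}(\lambda).
$$

We can now state the main result. Neither of its estimators depends on $\lambda$, on $d$, or on the particular ellipsoid.

**Theorem 3.6.** *The following bounds hold for all $\varepsilon,\sigma\in(0,1)$ and all operator classes $\mathcal A=\mathcal A_\lambda^d$.*

*(i) If $\hat\tau=\tau$ is deterministic, then $\hat f$ has risk at most $C\tau$ at $f=0$, and for every ellipsoid $\mathcal F$,*
$$
\mathcal R(\hat f;\mathcal F,\mathcal A)\le C_d\{\rho+\pi(\tau)+\tau\}.
$$

*(ii) If $\hat\tau=\tau_{\mathfrak F}(\hat\lambda)$, then for every $\mathcal F\in\mathfrak F$,*
$$
\mathcal R(\hat f;\mathcal F,\mathcal A)\le C_d\{\rho+\pi(\tau_{\mathfrak F}(\lambda))\}.
$$

*Proof.* The bound at $f=0$ is Proposition 3.4 with $k=0$. Put $W=1$ in case (i). In case (ii) put $\tau=\tau_{\mathfrak F}(\lambda)\le\rho$ and take $W$ from Proposition 3.5. In both cases $\tau/W\le\hat\tau\le W\tau$.

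Fix $f\in\mathcal F$ and $a\in\mathcal A$. Then $\sum_j\theta_j^2/\beta_j\le1$ and $v_j\le du_j$. So the last sum in Proposition 3.4 is at most $d\kappa$.

Let $k$ be the number of indices with $\beta_j>\max(\psi,\pi(\tau))$, and suppose first that it is finite. Since $\beta$ is non-increasing, $\sum_{j>k}\theta_j^2\le\max(\psi,\pi(\tau))$. The definitions of $\psi$ and $\pi$ force $U_k\le\psi$, and $u_j\log_+(u_j/\tau)\le\pi(\tau)$ for $j\le k$. Consequently
$$
\sum_{j\le k}v_j\le d\psi,\qquad v_k^+\log_+(v_k^+/\hat\tau)\le d\,\pi(\tau)+d\,\psi\log(dW).
$$
Proposition 3.4 and $\mathbb EW\le C_d$ give the claim. If the number of indices is infinite, the last display holds for every $k$, and we let $k\to\infty$. ∎

Theorem 2.3 (ii) matches part (i) on each ellipsoid separately. Suppose that some estimator has risk at most $\tau$ at $f=0$, $a=\sqrt\lambda$. Then $\hat f$ with reference level $\tau$ is as good, up to $C_d$, on all ellipsoids with $\rho\ge\tau$ simultaneously.

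Part (i) also contains the bound of JS. With $\Delta_k=\max_{j\le k}\omega_j/\lambda_j$, their bound is a multiple of
$$
(1+r)\Big\{\min_{k\le K^-}\max\Big(\frac{\omega_k}{\gamma_k},\varepsilon\delta_k^{\rm JS}\Big)+\frac\kappa r+\varepsilon+\sigma\Big\},\qquad
\delta_k^{\rm JS}=k\Delta_k\frac{\log\max(\Delta_k,k+2)}{\log(k+2)},\tag{3.3}
$$
where $K^-$ depends on $\varepsilon$, $\sigma$ and $\mathcal A$. For every $k$, without restriction,
$$
\psi+\pi(\varepsilon)\le2\max\{\beta_k,\ U_k,\ \varepsilon\Delta_k\log\Delta_k\}\le C\max(\beta_k,\varepsilon\delta^{\rm JS}_k).
$$
So the choice $\hat\tau=\varepsilon$ attains (3.3), and their additional condition on $\mathcal A$ is not needed.

In the next two corollaries, $\asymp$ means equality up to factors depending only on $d$.

**Corollary 3.7.** *We have $\mathcal R^*(\mathcal F,\mathcal A)\asymp\rho(\mathcal F,\lambda)$. For every family $\mathfrak F$ as above,*
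$$
\mathcal K^*(\mathfrak F,\mathcal A)\asymp1+\sup_{\mathcal F\in\mathfrak F}\frac{\pi(\tau_{\mathfrak F}(\lambda);\mathcal F,\lambda)}{\rho(\mathcal F,\lambda)} .
$$
*The estimator of Theorem 3.6 (ii) attains this order for all $\mathcal A$ simultaneously.*

The infimum in (1.2) includes estimators that know $\lambda$ and $d$. Ignorance of the operator class therefore costs only a constant. Moreover, whenever some estimator adapts to $\mathfrak F$, ours does too. For the family of all unit ellipsoids the price is explicit.

**Corollary 3.8.** *Let $\mathfrak F_1$ consist of all ellipsoids $\mathcal F_\gamma^1$, and let $\tau=\max(\varepsilon,\sigma)$. Then $\tau_{\mathfrak F_1}(\lambda)=\tau$ and*
$$
\mathcal K^*(\mathfrak F_1,\mathcal A)\asymp1+\sup_kQ_k,\qquad Q_k:=\min\Big\{\frac{u_k\log_+(u_k/\tau)}{U_k},\ \frac1{U_k},\ \frac{\lambda_k}\sigma\Big\}.
$$

*(i) The price is bounded over all $\varepsilon,\sigma\in(0,1)$ if and only if*
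$$
\sup_k\ \frac{(\omega_k/\lambda_k)\log_+(\omega_k/\lambda_k)}{\sum_{j\le k}\omega_j/\lambda_j}<\infty.\tag{3.4}
$$

*(ii) If $\omega\equiv1$, then $\mathcal K^*(\mathfrak F_1,\mathcal A)\le C_d\{1+\log_+(\varepsilon/\tau^2)\}$. In particular, for $\sigma\ge\sqrt\varepsilon$, adaptation to all unit ellipsoids is possible for every operator class.*

In the mildly ill-posed case, the choice $\hat\tau=\varepsilon$ also yields the best constant.

**Theorem 3.9.** *Consider case [m] with $\hat\tau=\varepsilon$, and let $(\varepsilon,\sigma)\to0$. Assume either that $q>b$, with no relation between the noise levels, or that $\sigma=o(\varepsilon^{2b/(m+2q)})$. Then, with $M$ from (2.1),*
$$
\mathcal R(\hat f;\mathcal F,\mathcal A)=(1+o(1))\,\mathcal R^*(\mathcal F,\mathcal A)=(1+o(1))\,M .
$$

**Illustration 3.10.**

**[m]** Condition (3.4) holds, and $\hat f$ with $\hat\tau=\varepsilon$ attains the minimax rate for all noise levels. Let $q>b$. As long as $d\sigma\le z_*$, the quantity $M$ is Pinsker's risk for the *known* operator $a=\sqrt{\lambda/d}$. Operator noise thus leaves even the constant unchanged until $\sigma$ reaches the order of the risk itself. Beyond that point,
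$$
M=rd\sigma+Id\varepsilon(d\sigma)^{-m/(2q)} .
$$
For $q\le b$, the condition in Theorem 3.9 is equivalent to $\kappa=o(\psi)$. When it fails, we obtain the optimal rate but not the exact constant.

**[s]** Condition (3.4) holds if and only if $b\le1/4$. For $b\le1/2$ the appendix shows that, up to factors depending on $b$ and $d$,
$$
\mathcal K^*(\mathfrak F_1,\mathcal A)\asymp1+\frac{\log_+\big(\varepsilon/\max(\varepsilon,\sigma)^2\big)}{(1+|\log\varepsilon|)^{1/(2b)-1}} .\tag{3.5}
$$
For $b=1/2$ and $\varepsilon\to0$, the price is of order $|\log\varepsilon|$ when $\sigma\le\varepsilon$. It is bounded exactly when $\sqrt\varepsilon=O(\sigma)$.

To see the gain over (3.3), take $b\le1/4$, $\gamma=1/\lambda$ and $\sigma=\varepsilon$. Our estimator attains the minimax rate $\varepsilon^{1/2}|\log\varepsilon|^{1/(4b)-1/2}$. The bound (3.3) is larger by a factor of order at least $|\log\varepsilon|/\sqrt{\log|\log\varepsilon|}$.

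## A Proofs

### A.1 Minimax theory (Section 2)

**Proof of Theorem 2.3.** Let $P_0,P_1$ be two laws of the data that differ only in the mean of one observation, by at most two standard deviations. For every statistic $T$ and all real $t_0,t_1$,
$$
\tfrac12\{\mathbb E_0(T-t_0)^2+\mathbb E_1(T-t_1)^2\}\ge\tfrac14(t_0-t_1)^2\int\min(dP_0,dP_1)\ge\tfrac1{16}(t_0-t_1)^2,\tag{A.1}
$$
because the integral is at least $2\Phi(-1)>1/4$. Fix $k$. In each step, the coordinates of $\theta$ that are not mentioned are zero.

*Step (A).* Let $a=\sqrt\lambda$, $c=\min(1,\beta_k/U_k)$ and $\theta_j=\pm\sqrt{cu_j}$ for $j\le k$. These points lie in $\mathcal F$, since $\sum_j\theta_j^2/\beta_j\le cU_k/\beta_k\le1$. Changing one sign moves the mean of one $Y_j$ by $2\sqrt{c\varepsilon}$. Average over the signs and apply (A.1) to each coordinate. This gives $\mathcal R^*\ge cU_k/4=\min(\beta_k,U_k)/4$.

*Step (B).* Let $\alpha=\min(1,\sqrt d-1)\min(1,\sqrt{\sigma/\lambda_k})$. Compare $a=\sqrt\lambda$, $\theta_k=\sqrt{\beta_k}$ with the pair obtained by multiplying $a_k$ and dividing $\theta_k$ by $1+\alpha$. Both pairs are admissible and give the same law of $Y$. The mean of $X_k$ moves by at most $\sqrt\sigma$. By (A.1), $\mathcal R^*\ge\beta_k\alpha^2/64$. Taking suprema over $k$ in Steps (A) and (B) proves (i).

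*Step (C).* Suppose that $u_k>\tau$, and put $\mu^2=\min\{\beta_k,u_k\log(u_k/\tau)\}$ with $\mu>0$. With $a=\sqrt\lambda$, let $P_0$ correspond to $\theta=0$ and $P_1$ to $\theta_k=\mu$. For $T=\sqrt{\omega_k}\tilde f_k$, the Cauchy–Schwarz inequality gives
$$
(\mathbb E_1T)^2\le\mathbb E_0T^2\cdot\mathbb E_0(dP_1/dP_0)^2\le\tau e^{\mu^2/u_k}\le u_k .
$$
If $\mu^2\ge4u_k$, the risk under $P_1$ is at least $(\mu-\sqrt{u_k})^2\ge\mu^2/4$. Otherwise $\mu^2\le4\min(\beta_k,u_k)\le4\psi$, and Step (A) applies. Together with (i), this proves (ii). ∎

**Proof of Theorem 2.4.** Let $\phi(z)=Id\varepsilon z^{-m/(2q)}$ and $P(r')=\inf_{z>0}\{r'z+\phi(z)\}$. Then $P(r')=(r'/r)^{m/(m+2q)}P(r)$. We use the theorem of Pinsker (1980) in the following form (see also Cavalier, 2008). For independent observations $N(\theta_j,d\varepsilon j^{m-1})$, the minimax quadratic risk over $\{\sum_jj^{2q}\theta_j^2\le r'\}$ is $(1+o(1))P(r')$ as $\varepsilon\to0$. Deleting the first coordinate lowers this risk by at most $d\varepsilon$.

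Fix $r'\in[0,r]$ and consider the following submodel.

- For $j\ge2$, let $a_j=\sqrt{\lambda_j/d}$, and let $\sum_{j\ge2}j^{2q}\theta_j^2\le r'$.
- Let $a_1$ range over $[d^{-1/2},d^{-1/2}+\sigma^{1/4}]$, and let $\theta_1=g_1/a_1$ with $g_1^2=(r-r')/d$.

For small $\sigma$ all these parameters are admissible. Give $a_1$ the squared-cosine prior $\Pi$ on its interval, whose Fisher information is $O(\sigma^{-1/2})$. Only the law of $X_1$ depends on $a_1$. For any estimator and any fixed $(\theta_j)_{j\ge2}$, the van Trees inequality (Gill and Levit, 1995) gives
$$
\int\mathbb E(\tilde f_1-g_1/a_1)^2d\Pi\ge\frac{\big(\int g_1a_1^{-2}d\Pi\big)^2}{\sigma^{-1}+O(\sigma^{-1/2})}=(1+o(1))(r-r')d\sigma .
$$
For the coordinates $j\ge2$, the variables $(X,Y_1)$ with $a_1\sim\Pi$ are an independent randomisation. By convexity of the loss, they cannot lower the minimax risk. Adding the two contributions and maximising over $(\theta_j)_{j\ge2}$ yields
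$$
\mathcal R^*\ge(1+o(1))\{(r-r')d\sigma+P(r')\}-d\varepsilon.\tag{A.2}
$$

Now let $z$ be the minimiser in (2.1), and put $r_0=-\phi'(z)$. The first-order conditions give $r_0\in(0,r]$ and $(r-r_0)(z-d\sigma)=0$. Convexity gives $P(r_0)=r_0z+\phi(z)$. Hence $M=(r-r_0)d\sigma+P(r_0)$.

Every sequence of noise levels has a subsequence along which $r_0$ converges to some $r'$. Since $M\ge\max(rd\sigma,P(r))$ and $\varepsilon=o(P(r))$, the right side of (A.2) equals $(1+o(1))M$ along this subsequence. ∎

### A.2 Adaptive estimation (Section 3)

**Proof of Proposition 3.3.** We argue conditionally on $X$. Indices with $X_j^2<\sigma$ contribute nothing. Call $B=B_{\ell,n}$ *active* if $w_\ell<2t$ and $\min B\le k$.

*Active blocks.* Apply (3.1) with $h=h_{\min B}$. By monotonicity, the risk on $B$ is at most
$$
\sum_{j\in B}\{(1-h_j)^2\tilde\theta_j^2+h_j^2\hat v_j\}+n^3L_\ell w_\ell\,(h_{\min B}^2-h_{\max B}^2)+16n^2L_\ell w_\ell .
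$$
If level $\ell$ has active blocks, they are $B_{\ell,1},\dots,B_{\ell,n_\ell}$ for some $n_\ell$. The differences of the $h^2$ add up to at most one. So the last two terms contribute at most $17n_\ell^3L_\ell w_\ell$ at this level.

The first $n_\ell-1$ blocks are full and lie in $\{1,\dots,k\}$. Therefore
$$
\sum_{j\in\mathcal I_\ell,\,j\le k}\hat v_j\ge\frac{w_\ell}2L_\ell\sum_{n<n_\ell}n^3\ge\frac{(n_\ell-1)^4}8L_\ell w_\ell .
$$
Since $17n^3\le\delta(n-1)^4/8+C_\delta$ for all $n\ge1$, the contribution of the level is at most $\delta\sum_{j\in\mathcal I_\ell,\,j\le k}\hat v_j+C_\delta L_\ell w_\ell$. Finally, for $t>0$,
$$
\sum_{\ell:\,w_\ell<2t}L_\ell w_\ell\le4t\max\{1,\log_2(2t/\hat\tau)\}\le C\{\hat\tau+t\log_+(t/\hat\tau)\}.
$$

*Inactive blocks.* Each index in such a block has $j>k$ or $\hat v_j>t$, so $h_j\mathbf 1\{\hat v_j\le t\}=0$. Apply (3.2). If $n^2L_\ell\ge4/\delta$, its second term is at most $\delta|\tilde\theta_B|^2$. The second terms of the remaining blocks, together with all third terms, sum to at most
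$$
\sum_{(\ell,n):\,n^2L_\ell<4/\delta}4\cdot2^\ell\hat\tau+\sum_{\ell\in\mathbb Z}\sum_{n\ge1}8\cdot2^\ell\hat\tau\,e^{-2nL_\ell}\le C_\delta\hat\tau .
$$
Summing over all blocks completes the proof. ∎

**Proof of Proposition 3.4.** Use Proposition 3.3 with $\delta=1$, $h_j=\mathbf 1\{j\le k\}$ and $t=4v_k^+$. If $j\le k$ and $\hat v_j>t$, then $|R_j|>2$. Moreover,
$$
|R_j|>2\quad\Longrightarrow\quad\tilde\theta_j^2\le4(\tilde\theta_j-\theta_j)^2.\tag{A.3}
$$
For $j>k$ use $\tilde\theta_j^2\le2\theta_j^2+2(\tilde\theta_j-\theta_j)^2$. The first sum in Proposition 3.3 is thus at most $2\sum_{j>k}\theta_j^2+4|\tilde\theta-\theta|^2$.

Lemma A.1 (i) gives $\mathbb E\hat v_j\le Cv_j$ and
$$
\mathbb E|\tilde\theta-\theta|^2\le12\sum_j\theta_j^2\min(1,\sigma/a_j^2).
$$
Also, $t\log_+(t/\hat\tau)\le4v_k^+\log_+(v_k^+/\hat\tau)+C\sum_{j\le k}v_j$. Conclude with $|\hat\theta-\theta|^2\le2|\hat\theta-\tilde\theta|^2+2|\tilde\theta-\theta|^2$. ∎

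**Proof of Proposition 3.5.** Let $\bar\lambda_k=\max(\lambda_k,\sigma)$. Replacing $\lambda$ by $\bar\lambda$ leaves $\kappa$ unchanged. It also leaves $U_k$ unchanged when $\lambda_k\ge\sigma$, while for the other indices $\min(\beta_k,U_k)\le\beta_k\le\kappa$. Hence $\rho(\mathcal F,\lambda)=\rho(\mathcal F,\bar\lambda)$. Further, if $\lambda'\ge\lambda''/c$ with $c\ge1$, then $\rho(\mathcal F,\lambda')\le c\rho(\mathcal F,\lambda'')$. It therefore suffices to bound the mean of
$$
W:=\sup_k\max(\hat\lambda_k/\bar\lambda_k,\ \bar\lambda_k/\hat\lambda_k).
$$

For $\ell\ge0$ let $G_\ell=\{k:4^\ell\sigma\le\bar\lambda_k<4^{\ell+1}\sigma\}$. These sets are intervals, and they are finite for $\ell\ge1$. For non-empty $G_\ell$, consider all finite intervals of indices that start at $\min G_\ell$ or, if $\ell\ge1$, end at $\max G_\ell$. Let $\Xi_\ell$ be the supremum of the absolute averages of the $\eta_j$ over these intervals. Then $\mathbb E\Xi_\ell^4\le2\sum_n3/n^2\le10$.

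Let $k\in G_\ell$. Choosing $i=\min G_\ell$ in the definition of $\hat a_k$ gives $\hat a_k\le\sqrt\sigma(2^{\ell+1}\sqrt d+\Xi_\ell)$. Hence
$$
\hat\lambda_k/\bar\lambda_k\le8d+2\cdot4^{-\ell}\Xi_\ell^2 .
$$
In the other direction, we always have $\bar\lambda_k/\hat\lambda_k\le4^{\ell+1}$, which suffices for $\ell=0$. For $\ell\ge1$, choosing $l=\max G_\ell$ gives $\hat a_k\ge\sqrt\sigma(2^\ell/\sqrt d-\Xi_\ell)$. If $\Xi_\ell\le2^{\ell-1}/\sqrt d$, then $\bar\lambda_k/\hat\lambda_k\le16d$. Otherwise $4^{\ell+1}\le64d^24^{-\ell}\Xi_\ell^4$. Altogether,
$$
W\le16d+\sum_{\ell}4^{-\ell}(2\Xi_\ell^2+64d^2\Xi_\ell^4),
$$
and so $\mathbb EW\le Cd^2$.

It remains to note that $\tau_{\mathfrak F}(\hat\lambda)$ is measurable even for uncountable $\mathfrak F$. Since $a_j\to0$, the strong law of large numbers shows that almost surely $\hat\lambda_k=\sigma$ for all large $k$. On sequences equal to $\sigma$ beyond a given index, $\tau_{\mathfrak F}$ is continuous by the comparison property above. On the exceptional null set we put $\hat\tau=\varepsilon$. ∎

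**Proof of Corollary 3.7.** If $u_k>\rho$, then $U_k>\psi$, which forces $\beta_k\le\psi$. Hence $\pi(\rho)\le\psi$. Theorem 3.6 (i) with $\tau=\rho$ and Theorem 2.3 (i) now give $\mathcal R^*\asymp\rho$. The upper bound on $\mathcal K^*$ and its attainment follow from Theorem 3.6 (ii).

For the lower bound put $\tau=\tau_{\mathfrak F}(\lambda)$. Suppose that $\mathcal R(\tilde f;\mathcal F,\mathcal A)\le K\rho(\mathcal F,\lambda)$ for all $\mathcal F\in\mathfrak F$, where $K\ge1$. Every ellipsoid contains $0$, so the risk of $\tilde f$ at $f=0$, $a=\sqrt\lambda$ is at most $K\tau$. Theorem 2.3 (ii) gives $c_d\pi(K\tau)\le K\rho$ for each $\mathcal F\in\mathfrak F$.

Since $\log_+(u_k/\tau)\le\log_+(u_k/(K\tau))+\log K$, we have $\pi(\tau)\le\pi(K\tau)+K\psi$. Thus $\pi(\tau)/\rho\le C_dK$. Together with $\mathcal K^*\ge1$, this proves the claim. ∎

**Proof of Corollary 3.8.** As $\mathcal F$ runs through $\mathfrak F_1$, the sequence $\beta$ runs through all positive non-increasing sequences with $\beta_1=1$. The index $k=1$ shows that $\rho\ge\tau$. Equality holds when $\beta_k=\tau$ for all $k\ge2$.

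Let $x_k=\min\{1,u_k\log_+(u_k/\tau)\}$, so that $Q_k=\min(x_k/U_k,\lambda_k/\sigma)$ and $\pi(\tau)=\sup_k\min(\beta_k,x_k)$. From $\rho\ge\min(\beta_k,U_k)$ and $\rho\ge\beta_k\min(1,\sigma/\lambda_k)$ we obtain
$$
\min(\beta_k,x_k)/\rho\le\max(1,Q_k).
$$
Conversely, let $Q_k>1$. Then $k\ge2$ and $x_k>U_k\ge u_k>\tau$. Take $\beta_2=\dots=\beta_k=x_k$, and $\beta_j=\tau$ for $j>k$. For this ellipsoid, $\pi(\tau)\ge x_k$ and $\rho\le\max(U_k,x_k\sigma/\lambda_k)$. So $\pi(\tau)/\rho\ge Q_k$, and the formula follows from Corollary 3.7.

(i) Since $\tau\ge\varepsilon$, the quotient in (3.4) is an upper bound for $Q_k$. For fixed $k$, it is also the limit of $Q_k$ as $\sigma=\varepsilon\to0$.

(ii) Put $y_k=u_k/\tau$ and $\Lambda=\varepsilon/\tau^2$. For $\omega\equiv1$ we have $\lambda_k=\varepsilon/u_k$. Using $U_k\ge u_k$ and $\min(1,\varepsilon/\sigma)=\varepsilon/\tau$, we find
$$
Q_k\le\min(\log_+y_k,\ \Lambda/y_k)\le\max(1,\log_+\Lambda).\tag{A.4}
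$$
∎

**Proof of (3.5).** Keep the last notation and let $\alpha=1/(2b)-1\ge0$. Comparison with an integral gives
$$
U_k/u_k\asymp k^{1-2b}=(1+\log(u_k/\varepsilon))^\alpha .
$$

By (A.4), $Q_k>1$ requires $1<y_k<\Lambda$, and hence $\tau<\sqrt\varepsilon$. In that case $Q_k$ is at most a multiple of $\log y_k/(1+\log(y_k\tau/\varepsilon))^\alpha$. For $\alpha\ge1$ this is bounded. For $\alpha<1$ it increases in $y_k$, and its value at $\Lambda$ is $\log\Lambda/(1+|\log\tau|)^\alpha$. Since $|\log\tau|\ge|\log\varepsilon|/2$, the upper bound follows.

For the lower bound assume $\Lambda>1$. As $u_1=\varepsilon$ and $u_{k+1}/u_k\le e$, there is a $k$ with $\sqrt\varepsilon\le u_k\le e\sqrt\varepsilon$. Up to constants, the three entries of $Q_k$ are then at least
$$
\frac{\log\Lambda}{(1+|\log\varepsilon|)^{\alpha}},\qquad\frac{\varepsilon^{-1/2}}{(1+|\log\varepsilon|)^{\alpha}},\qquad\sqrt\Lambda .
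$$
The first is the smallest, because $\Lambda\le1/\varepsilon$. ∎

**Proof of Theorem 3.9.** By Theorem 2.4, only the upper bound is needed. Fix $J\in\mathbb N$ and $\delta\in(0,1]$. All $o$ and $O$ terms are uniform over $f\in\mathcal F$ and $a\in\mathcal A$.

Let $z=\max(z_*,d\sigma)$ and $N=z^{-1/(2q)}$. Then $N\to\infty$, $M=rz+Id\varepsilon N^m$, $\varepsilon N^m=O(z)$ and $\varepsilon=o(z)$. Put $E_J=\sum_{j>J}\theta_j^2\,\mathbb E(R_j-1)^2$. We claim that
$$
\sigma N^{2b}\to0,\qquad d\sigma\sum_{j\le J}j^{2b}\theta_j^2\le z\sum_{j\le J}j^{2q}\theta_j^2+o(z),\qquad E_J\le(e_J+o(1))z,\tag{A.5}
$$
where $e_J\to0$ as $J\to\infty$.

If $q>b$, this follows from $d\sigma\le z$ and Lemma A.1 (i), with $e_J=12rJ^{-2(q-b)}$. If $q\le b$, the hypothesis says that $\sigma^{q/b}=o(z_*)$. Then $\sigma N^{2b}=(\sigma^{q/b}/z)^{b/q}\to0$ and $\sigma=o(z)$. Also $E_J\le12dr\sigma^{q/b}$, because $\min(1,x)\le x^{q/b}$. This proves (A.5).

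*Step (A): shrinkage error.* Apply Proposition 3.3 with $k=\lfloor N\rfloor\ge J$, $t=4v_k^+$ and
$$
h_j=1\quad(j\le J),\qquad h_j=(1-(j/N)^q)_+\quad(j>J).
$$
Its last term is $O(\varepsilon N^{m-1}\log N)=o(z)$.

By (A.5) and Lemma A.1 (i), $\mathbb ER_j^2\to1$ uniformly in $j\le k$. Since $v_j\le d\varepsilon j^{m-1}$, a Riemann sum shows that the variance term has mean at most $(I+\delta)d\varepsilon N^m+o(z)$.

For the bias term use
$$
(1-h_j\mathbf 1\{\hat v_j\le t\})^2\le(1-h_j)^2+\mathbf 1\{|R_j|>2\}.
$$
The indicators contribute at most $o(\sigma)+4E_J$ in mean. This follows from Lemma A.1 (ii) for $j\le J$ and from (A.3) for $j>J$. Furthermore, $(1-h_j)^2\le zj^{2q}\mathbf 1\{j>J\}$ and $\tilde\theta_j^2\le(1+\delta)\theta_j^2+(2/\delta)(\tilde\theta_j-\theta_j)^2$. Therefore
$$
\mathbb E|\hat\theta-\tilde\theta|^2\le(1+\delta)^2z\sum_{j>J}j^{2q}\theta_j^2+(I+\delta)d\varepsilon N^m+C_\delta E_J+o(z).
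$$

*Step (B): the first $J$ coordinates.* Lemma A.1 (ii) and (A.5) give
$$
\sum_{j\le J}\mathbb E(\tilde\theta_j-\theta_j)^2\le z\sum_{j\le J}j^{2q}\theta_j^2+o(z).
$$
If an index $j\le J$ lies in $B_{\ell,n}$, then $n\le J$. By (3.1) with $h=1$, the conditional risk of this block is at most $17J^3L_\ell w_\ell$. Since $w_\ell<2\hat v_j$ and $L_\ell\le1+w_\ell/\varepsilon$, we have $L_\ell w_\ell\le2\hat v_j+4\hat v_j^2/\varepsilon$. The fourth-moment bound in Lemma A.1 (i) then yields
$$
\sum_{j\le J}\mathbb E(\hat\theta_j-\tilde\theta_j)^2=O(\varepsilon)=o(z).
$$

*Step (C): conclusion.* Split $\hat\theta_j-\theta_j$ at $\tilde\theta_j$ and use $(x+y)^2\le(1+\delta)x^2+(2/\delta)y^2$. Take $x=\tilde\theta_j-\theta_j$ for $j\le J$, and $x=\hat\theta_j-\tilde\theta_j$ for $j>J$. Steps (A) and (B), together with $\sum_jj^{2q}\theta_j^2\le r$, give
$$
\mathbb E\|\hat f-f\|_\omega^2\le(1+\delta)^3rz+(1+\delta)(I+\delta)d\varepsilon N^m+(C_\delta e_J+o(1))z .
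$$
Divide by $M\ge rz$. Let the noise levels tend to zero, then $J\to\infty$, and finally $\delta\to0$. ∎

### A.3 Auxiliary results

The first bound below is essentially Lemma A.1 of JS and goes back to Neumann (1997).

**Lemma A.1.** *Let $a>0$, $X=a+\sqrt\sigma\eta$ with $\eta$ standard normal, $R=(a/X)\mathbf 1\{X^2\ge\sigma\}$ and $x=\sigma/a^2$.*

*(i) $\mathbb E(R-1)^2\le12\min(1,x)$ and $\mathbb ER^4\le32$.*

*(ii) As $x\to0$, $\mathbb E(R-1)^2\le(1+o(1))x$ and $\mathbb E[R^2\mathbf 1\{|R|>2\}]=o(x)$.*

*Proof.* (i) On $\{X^2\ge\sigma\}$ we have $(R-1)^2=\sigma\eta^2/X^2\le\eta^2$. Hence $|R|\le1+|\eta|$ everywhere, which gives $\mathbb ER^4\le32$. It also follows that $\mathbb E(R-1)^2\le2$.

On the same event, $a^2\le2X^2+2\sigma\eta^2$ implies $(R-1)^2\le2x(\eta^2+\eta^4)$, and the right side has mean $8x$. On the complement $(R-1)^2=1$. The complement has probability at most $4x$: this is trivial for $x\ge1/4$, and otherwise $X^2<\sigma$ forces $|X-a|>a/2$, so that Chebyshev's inequality applies.

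(ii) Let $x$ be small. On $\{|\eta|\le x^{-1/4}\}$ we have $|X/a-1|\le x^{1/4}$. There $X^2\ge\sigma$, $|R|\le2$ and $(R-1)^2\le x\eta^2/(1-x^{1/4})^2$. The complementary event has probability at most $2\exp(-x^{-1/2}/2)$, and $R^2\le1/x$ always. Its contribution to both expectations is therefore $o(x)$. ∎

## References

Brenner Miguel, S., Johannes, J. and Siebel, M. (2023). Multiplicative deconvolution under unknown error distribution. arXiv:2308.08423.

Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* 24, 2524–2535.

Cai, T. T. (1999). Adaptive wavelet estimation: a block thresholding and oracle inequality approach. *Ann. Statist.* 27, 898–924.

Cavalier, L. (2008). Nonparametric statistical inverse problems. *Inverse Problems* 24, 034004.

Cavalier, L. and Golubev, Y. (2006). Risk hull method and regularization by projections of ill-posed inverse problems. *Ann. Statist.* 34, 1653–1677.

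Cavalier, L. and Hengartner, N. W. (2005). Adaptive estimation for inverse problems with noisy operators. *Inverse Problems* 21, 1345–1361.

Cavalier, L. and Tsybakov, A. B. (2002). Sharp adaptation for inverse problems with random noise. *Probab. Theory Related Fields* 123, 323–354.

Delattre, S., Hoffmann, M., Picard, D. and Vareschi, T. (2012). Blockwise SVD with error in the operator and application to blind deconvolution. *Electron. J. Stat.* 6, 2274–2308.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1, 59–79.

Golubev, Y. (2004). The principle of penalized empirical risk in severely ill-posed problems. *Probab. Theory Related Fields* 130, 18–38.

Golubev, Y. (2010). On universal oracle inequalities related to high-dimensional linear models. *Ann. Statist.* 38, 2751–2780.

Hoffmann, M. and Reiss, M. (2008). Nonlinear estimation for linear inverse problems with error in the operator. *Ann. Statist.* 36, 310–336.

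Johannes, J. and Loizeau, X. (2021). Data-driven aggregation in circular deconvolution. arXiv:2102.01037.

Johannes, J. and Schwarz, M. (2013). Adaptive Gaussian inverse regression with partially unknown operator. *Comm. Statist. Theory Methods* 42, 1343–1362. Statement numbers refer to arXiv:1204.1226.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28, 1302–1338.

Marteau, C. (2009). On the stability of the risk hull method for projection estimator. *J. Statist. Plann. Inference* 139, 1821–1835.

Neumann, M. H. (1997). On the effect of estimating the error density in nonparametric deconvolution. *J. Nonparametr. Stat.* 7, 307–330.

Pinsker, M. S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. *Probl. Inf. Transm.* 16, 120–133.

Rochet, P. (2013). Adaptive hard-thresholding for linear inverse problems. *ESAIM Probab. Stat.* 17, 485–499.

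Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9, 1135–1151.

Tsybakov, A. B. (2000). On the best rate of adaptive estimation in some inverse problems. *C. R. Acad. Sci. Paris Sér. I* 330, 835–840.
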